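\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amax}{\bar\alpha}

\title{Braess's Paradox in Random Grid Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Closing roads can reduce the travel time of every agent in a congested network. Valiant and Roughgarden showed that this effect, known as Braess's paradox, is typical for dense random graphs with random affine costs, and their theorem was later extended to sparse random graphs and expanders. These results leave open whether the paradox is typical for networks that, like road networks, have a low-dimensional geometry. We answer this question for grids of every dimension, including the planar grid. First, we consider traffic between two opposite sides. Under mild assumptions on the distributions of slopes and offsets, there is a fixed interval of traffic densities on which, with high probability, closing a single set of edges lowers the equilibrium travel time by a constant factor. The possible gain vanishes as the density tends to zero or to infinity. Second, we show that for traffic between two opposite corners the possible gain tends to zero with the size of the grid, uniformly over all demands. The paradox is caused by a positive fraction of edges on which the flow changes direction as the demand grows. To find these edges, we prove that random shortest paths cannot afford to respect any prescribed system of one-way streets.
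\end{abstract}

\section{Introduction}

Drivers choose their routes to minimize their own travel time, and the resulting equilibrium may use a network poorly. The best-known symptom is the paradox of Braess~\cite{Braess}: after a road is closed, everybody may arrive earlier. For a traffic authority this is an attractive possibility, since a closure needs neither construction work nor tolls.

The worst case is well understood. With affine costs, closures can reduce the travel time by a factor of up to $4/3$ and no more~\cite{RT}. The paradox can occur exactly in the networks that are not series-parallel~\cite{Milchtaich}, and finding the best set of closures is NP-hard, even approximately~\cite{Roughgarden}. The instances behind these results have carefully tuned costs. They do not tell us whether we should expect the paradox in a large network that nobody designed for the purpose.

Valiant and Roughgarden~\cite{VR} turned this into a precise question. Every edge $e$ of an undirected graph receives a cost function $a_ex+b_e$ with independent random coefficients. They proved that in a sufficiently dense Erd\H{o}s--R\'enyi graph there is, with high probability, a demand at which closures improve the equilibrium by a constant factor. Chung and Young~\cite{CY} extended this to logarithmic average degree, and Chung, Young, and Zhao~\cite{CYZ} extended it to a class of expanders.

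All these networks have good expansion, and the analysis uses the fact that traffic can move very cheaply between the neighborhoods of the two terminals. Road networks are different. They are nearly planar, trips consist of many edges, and travel time accumulates along the whole trip. The standard model of such a network is the grid. A large random grid contains many copies of the example of Braess, but this does not settle the matter. A closure that speeds up one copy attracts more traffic to it, which may slow down the network as a whole, and different closures interact over long distances. Does the theorem of Valiant and Roughgarden hold for grids? This paper gives the answer, which turns out to depend on how the traffic enters and leaves.

\subsection{Our Contribution}

We study the grid $\{0,\dots,n\}^k$ for any fixed $k\ge2$, with independent slopes $a_e$ and offsets $b_e$. The slopes are bounded away from $0$ and $\infty$ and are either continuously distributed or constant. The offsets have a finite $k$-th moment and no atom at the lower end of their range. For instance, both may be uniform on $[1,2]$.

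Our main result concerns traffic from one side of the grid to the opposite side. There are a constant $\eps>0$ and an interval $I$, both independent of $n$, such that with high probability one set of closures lowers the equilibrium travel time by a factor $1+\eps$ whenever the demand per row lies in $I$ (Theorem~\ref{thm:main}). For $k=2$ the network is planar, and all vertices other than the terminals have degree at most four. To our knowledge, this is the first proof that the paradox is typical, with a constant factor, in a planar or lattice network with i.i.d.\ costs.

Two further results show that the setting of this theorem is the right one. If the demand per row is very small or very large, closures gain almost nothing (Theorem~\ref{thm:extreme}). If the traffic travels between two opposite corners, closures gain almost nothing at any demand (Theorem~\ref{thm:corner}). Thus the theorem of Valiant and Roughgarden fails on grids with these point terminals.

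The proof of the main result follows the equilibrium as the demand changes. In light traffic, agents use nearly shortest paths with respect to the offsets. In heavy traffic, the flow approaches an electrical current that depends only on the slopes. The directions of this current form a system of one-way streets that is independent of the offsets. We show that respecting \emph{any} such system lengthens shortest paths by a constant factor (Theorem~\ref{thm:oneway}). Hence a positive fraction of the edges reverse their direction on the way from light to heavy traffic (Corollary~\ref{cor:reversal}). A reversing edge is useful at a low demand and almost idle at a higher one. We turn this into a set of closures whose joint effect can be controlled, because we measure it in the Beckmann potential before passing to travel times (Lemma~\ref{lem:closure}).

\subsection{Related Work}

\paragraph{Prevalence of the Paradox.}
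Steinberg and Zangwill~\cite{SZ} argued that a new route is about as likely to harm as to help, assuming that all previously used routes remain in use. The closest results to ours are those for random graphs and expanders~\cite{VR,CY,CYZ}. Fotakis et al.~\cite{FKLS} approximate the best subnetwork in these models. Youn, Gastner, and Jeong~\cite{YGJ} identify harmful roads in city networks by computation, and Skinner~\cite{Skinner} studies the price of anarchy of a random lattice using simulations and scaling arguments. Recently, Lu and Miller~\cite{LM} determined which single chords can cause the paradox when added to a directed grid with identical costs. Their criterion is that the chord advances toward the sink but points against the electrical current. In our model nothing is added to the grid and no cost is chosen by an adversary.

\paragraph{Varying Demand.}
Cominetti, Dose, and Scarsini~\cite{CDS} analyze equilibria as a function of the demand and use that the travel time is the derivative of the Beckmann potential. Verbree and Cherukuri~\cite{VC} observe that paths which are needed at one demand and not at a higher one cause the paradox at some demand. Our Lemma~\ref{lem:closure} is a quantitative version of this idea for a positive density of edges. Colini-Baldeschi et al.~\cite{CCMS} study the efficiency of equilibria in light and heavy traffic on a fixed network.

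\paragraph{Random Media.}
Shortest paths under i.i.d.\ weights are the subject of first-passage percolation~\cite{ADH}. The proof of Theorem~\ref{thm:oneway} uses the local modification method of van den Berg and Kesten~\cite{vdBK}. With this method, Jacquet showed that geodesics cross every admissible local pattern~\cite{Jacquet1} and that directed paths are strictly slower than undirected ones~\cite{Jacquet2}. We need a statement for arbitrary, non-periodic orientations and a finite penalty, and we prove it directly. The passage to the infinite grid in Section~\ref{sec:structure} uses standard tools from stochastic homogenization~\cite{JKO,Biskup}. We include the proofs because we also need them for grids with closed edges.

\section{Model and Preliminaries}\label{sec:model}

A \emph{network} is an undirected graph $G$ with terminals $s$ and $t$ and a cost function
\[
c_e(x)=a_ex+b_e,\qquad a_e,b_e>0,
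\]
for every edge $e$. We call $a_e$ the \emph{slope} and $b_e$ the \emph{offset}. A continuum of agents of volume $d>0$ is distributed over the $s$--$t$ paths, and the cost of an edge is evaluated at the total volume using it. In a \emph{Wardrop equilibrium}, all used paths have minimum cost. We denote this cost by $L_G(d)$. The \emph{Braess ratio} is
\[
\BR(G,d)=\max_H \frac{L_G(d)}{L_H(d)},
\]
where $H$ ranges over the subgraphs of $G$ that contain an $s$--$t$ path.

An equilibrium never uses an edge in both directions. We therefore fix a reference direction for every edge and work with signed $s$--$t$ flows $x$. Let
\[
\varphi_e(x_e)=\tfrac12a_ex_e^2+b_e|x_e|,\qquad
\Phi(x)=\sum_e\varphi_e(x_e),\qquad
C(x)=\sum_e\bigl(a_ex_e^2+b_e|x_e|\bigr),
\]
and let $\Phi_G(d)$ be the minimum of the \emph{Beckmann potential} $\Phi$ over all flows of value $d$.

\begin{proposition}[\cite{BMW}; see also \cite{CDS}]\label{pro:beckmann}
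The equilibrium flow $x$ for demand $d$ is the unique minimizer of $\Phi$ among the flows of value $d$, and $C(x)=d\,L_G(d)$. The function $\Phi_G$ is convex, and $L_G(d)$ is a subgradient of $\Phi_G$ at $d$.
\end{proposition}

The following example shows in miniature how a change of direction leads to the paradox.

\begin{example}\label{ex:bridge}
Let $G$ have vertices $s,v,w,t$. The edges $sv$ and $wt$ have cost $2x$, the edges $sw$ and $vt$ have cost $x+4$, and the bridge $vw$ has cost $x+1$. For $1\le d\le6$, the bridge carries $(6-d)/5$ units from $v$ to $w$. It is idle for $6\le d\le10$ and is used from $w$ to $v$ for $d>10$. Let $H$ be the network without the bridge. Then $\Phi_H-\Phi_G$ is positive at $d=1$ and zero at $d=6$, so its derivative $L_H-L_G$ is negative somewhere in between. Indeed, $L_G(d)-L_H(d)=(6-d)/10$ on $[1,6]$. \hfill$\blacksquare$
\end{example}

\paragraph{Random Grids.}
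Fix $k\ge2$, let $u_1,\dots,u_k$ be the unit vectors, and let $\one=u_1+\dots+u_k$. The edges of $\Z^k$ have reference direction from $y$ to $y+u_j$. Those with $j=1$ are \emph{horizontal}. Throughout, all slopes and offsets are independent and satisfy the following assumptions.
\begin{itemize}
\item[(A)] The slopes have a common distribution on an interval $[\alpha,\amax]\subset(0,\infty)$. It either has no atoms or is a point mass.
\item[(B)] The offsets have a common distribution on $[0,\infty)$ with $\E b_e^k<\infty$ and $\PP(b_e=m)=0$, where $m\ge0$ is the minimum of its support.
\end{itemize}
Consider the grid on $\{0,\dots,n\}^k$. Its \emph{sides} $S_0$ and $S_n$ consist of the vertices with first coordinate $0$ and $n$. Each has $N=(n+1)^{k-1}$ vertices. The \emph{side-to-side network} $G_n$ arises by contracting $S_0$ to $s$ and $S_n$ to $t$. We write its demand as $d=\rho N$ and call $\rho$ the \emph{density}. The \emph{corner-to-corner network} $G_n'$ is the grid itself with $s=0$ and $t=n\one$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Constants may depend on $k$ and on the two distributions.

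\paragraph{Shortest Paths.}
Paths do not repeat vertices. The \emph{length} of a path is the sum of its offsets, and $T(y,z)$ is the infimum of the lengths of $y$--$z$ paths in $\Z^k$. Assumption (B) implies the hypotheses of the shape theorem.

\begin{proposition}[\cite{CD,Kesten}; see \cite{ADH}]\label{pro:shape}
There is a norm $\nu$ on $\R^k$, invariant under permutations and sign changes of the coordinates, such that almost surely $T(0,y)=\nu(y)+o(\|y\|_1)$ as $\|y\|_1\to\infty$. Moreover, $\E T(0,wy)/w\to\nu(y)$ as $w\to\infty$ for all $y\in\Z^k$.
\end{proposition}

Let $\mu=\nu(u_1)>0$, and let $T_n$ be the minimum of $T(y,z)$ over $y\in S_0$ and $z\in S_n$. We use two consequences.
\begin{itemize}
\item[(P1)] For $u\in\{u_1,\one\}$ and $\eps>0$ there are integers $w,w'$ with the following property. The shortest path $\gamma_y$ from $y$ to $y+wu$ inside $y+[-w',w']^k$ has expected length at most $(\nu(u)+\eps)w$. We break ties in the same way for all $y$.
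\item[(P2)] For every $\eps>0$, w.h.p.\ $T_n\ge(\mu-\eps)n$.
\end{itemize}
The first follows by monotone convergence as $w'\to\infty$. For the second, choose a bounded number of vertices of $S_0$ such that every vertex of $S_0$ is within $\ell_1$-distance $\eps n$ of one of them. W.h.p., $|T(z,y)-\nu(y-z)|\le\eps n$ for all chosen $z$ and all $y$ in the grid. Since $\mu|y_1|\le\nu(y)\le\mu\|y\|_1$, the triangle inequality gives $T_n\ge(\mu-(\mu+2)\eps)n$.

\section{Structural Properties}\label{sec:structure}

In this section, we describe the equilibria of large side-to-side networks by a minimization problem on the infinite grid. To break ties later on, we give every edge an additional independent \emph{label}, uniform in $[0,1]$. Slopes, offsets, and labels together form the \emph{environment}.

A random function on the edges, vertices, or unit squares of $\Z^k$ is \emph{stationary} if it is a function of the environment that commutes with translations. A \emph{field} is a stationary real function $F$ on the edges with finite second moments. We write $F_j$ for its value on the edge from $0$ to $u_j$, and $a_j,b_j$ for the coefficients of that edge. Fields form a Hilbert space with inner product $\langle F,F'\rangle=\sum_j\E F_jF'_j$ and norm $\|F\|$. We identify vectors in $\R^k$ with constant fields.

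Let $\calG$ be the closure of the set of gradients of square-integrable stationary functions on the vertices. Let $\calS_\rho$ be the set of fields that conserve flow at every vertex and have mean $(\E F_j)_j=\rho u_1$. The analogue of the Beckmann potential is
\[
\calE(F)=\sum_{j=1}^k\E\bigl[\tfrac12a_jF_j^2+b_j|F_j|\bigr].
\]
This functional is continuous and $\alpha$-strongly convex.

\begin{definition}[Closure set]
A \emph{closure set} is a stationary random set $B$ of horizontal edges such that no unit square contains two edges of $B$, and such that the dependence of $B$ on the environment commutes with the reflections of the coordinates $2,\dots,k$.
\end{definition}

For a field $F$, let $\Gamma F$ be the sum over all $e=(y,y+u_1)\in B$ of the circulation around the square $y,\,y+u_1,\,y+u_1+u_2,\,y+u_2$ that has value $F_e$ on $e$. Then $\Gamma$ is a bounded linear map into $\calS_0$, and $F-\Gamma F$ vanishes on $B$. In words, $F-\Gamma F$ sends the flow of each closed edge around the block. In particular,
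\[
f_B(\rho)=\min\{\calE(F): F\in\calS_\rho,\ F=0\text{ on }B\}
\]
is a finite convex function of $\rho$, and the minimizer $X_B^\rho$ is unique. For $B=\emptyset$ we write $f(\rho)$ and $X^\rho$. The \emph{electrical field} $J$ is the minimizer of $\|F\|_a^2=\sum_j\E a_jF_j^2$ over $\calS_1$.

Conditional expectations given the slopes, or given the slopes and offsets, preserve $\calS_\rho$. By Jensen's inequality and uniqueness, $J$ is therefore a function of the slopes alone, and $X^\rho$ does not depend on the labels.

The first lemma provides the analogue of the vertex potentials of a finite equilibrium. The second uses them to compare $G_n$ with the infinite grid. Both proofs are in Appendix~\ref{app:structure}.

\begin{lemma}\label{lem:dual}
For every closure set $B$ and every $\rho>0$ there are $p\in\R$ and a field $P\in pu_1+\calG$ such that almost surely $P_e\in\partial\varphi_e\bigl((X_B^\rho)_e\bigr)$ for all $e\notin B$.
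\end{lemma}

\begin{lemma}\label{lem:limit}
Let $B$ be a closure set, let $\rho>0$, and let $x$ minimize $\Phi$ among the flows of value $\rho N$ in $G_n-B$. Then, as $n\to\infty$,
\[
\E\Bigl|\frac{\Phi(x)}{nN}-f_B(\rho)\Bigr|\to0
\qquad\text{and}\qquad
\E\sum_{e\in G_n}\bigl(x_e-(X_B^\rho)_e\bigr)^2=o(n^k).
\]
The same holds if all offsets are replaced by $0$. In particular, the electrical flow $i$ of value $N$ in $G_n$ with resistances $a_e$ satisfies $\E\sum_e(i_e-J_e)^2=o(n^k)$.
\end{lemma}

We next examine the dependence on the density. For every $\rho>0$, fix a number $p(\rho)$ as in Lemma~\ref{lem:dual} with $B=\emptyset$.

\begin{lemma}\label{lem:density}
The following hold.
\begin{enumerate}
\item[(i)] $f(\rho)/\rho\to\mu$ as $\rho\to0$.
\item[(ii)] $\|X^\rho/\rho-J\|\to0$ as $\rho\to\infty$.
\item[(iii)] $\alpha\|X^{\rho'}-X^\rho\|^2\le(\rho'-\rho)\bigl(p(\rho')-p(\rho)\bigr)$ for all $\rho,\rho'>0$.
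\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the paths $\gamma_y$ from (P1) with $u=u_1$, and send $\rho/w$ units along each of them. One path starts and one ends at every vertex, so the resulting field $F$ conserves flow. By stationarity, $F$ has mean $\rho u_1$ and $\sum_j\E b_j|F_j|\le(\mu+\eps)\rho$. Also $|F_e|\le(2w'+1)^k\rho$, and hence $\limsup_{\rho\to0}f(\rho)/\rho\le\mu+\eps$. Conversely, $\Phi_{G_n}(\rho N)\ge\rho NT_n$. By (P2) and Lemma~\ref{lem:limit}, $f(\rho)\ge\mu\rho$.

(ii) Every $F\in\calS_1$ satisfies $\|F\|_a^2=\|J\|_a^2+\|F-J\|_a^2$. Thus $\calE(X^\rho)\le\calE(\rho J)$ implies
$\tfrac12\rho^2\|X^\rho/\rho-J\|_a^2\le\rho\sum_j\E b_j|J_j|$.

(iii) Let $P,P'$ be the fields from Lemma~\ref{lem:dual}. Fields that conserve flow are orthogonal to $\calG$, so the right-hand side equals $\langle P'-P,X^{\rho'}-X^\rho\rangle$. This is at least the left-hand side because every $\varphi_e$ is $\alpha$-strongly convex.
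\end{proof}

Finally, the electrical field assigns a direction to every horizontal edge.

\begin{lemma}\label{lem:nonzero}
Almost surely, $J_e\ne0$ for every horizontal edge $e$.
\end{lemma}

The idea is that the slope of an edge with nonzero current influences the current on the adjacent edges, so that this current vanishes with probability zero. Ergodicity then rules out zero currents altogether. The details are in Appendix~\ref{app:structure}.

\section{Flow Reversal}\label{sec:reversal}

We now show that light traffic partly moves against the electrical field. Let $O$ be an arbitrary orientation of the horizontal edges of $\Z^k$. A path \emph{violates} $O$ at an edge if it traverses this edge against its orientation. Given $\lambda>0$, the \emph{weight} of a path is its length plus $\lambda$ times its number of violations. Let $T_n^O$ be the minimum weight of a path in $\Z^k$ from $S_0$ to $S_n$.

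\begin{theorem}\label{thm:oneway}
There are $\lambda,\delta>0$ such that for all sufficiently large $n$ and every deterministic orientation $O$,
\[
\E T_n^O\ge\E T_n+\delta n .
\]
\end{theorem}

\begin{proof}[Proof Sketch]
A minimum-weight path passes through linearly many $\ell_1$-balls of a fixed radius in which it would profit substantially from lower offsets. We resample the offsets in such a ball so that one route through it is very fast and all other edges are slow. The route is almost monotone but has two small detours, placed so that it violates $O$ in either direction of travel. We show that every minimum-weight path now takes the route, including the detours. The resampled configuration has probability bounded away from zero. Hence the expected number of violations is linear in $n$. Appendix~\ref{app:oneway} contains the full proof.
\end{proof}

\begin{corollary}\label{cor:reversal}
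There are densities $0<\rho_1<\rho_3$ with $\PP(X_1^{\rho_1}X_1^{\rho_3}<0)>0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:density}(i), there is $\rho_1>0$ with $f(\rho_1)/\rho_1<\mu+\delta$. By Lemma~\ref{lem:density}(ii), it suffices to show that $\PP(X_1^{\rho_1}J_1<0)>0$. Suppose not.

Let $O$ orient each horizontal edge according to the sign of $J$, which is possible by Lemma~\ref{lem:nonzero}. Since $O$ depends only on the slopes, Theorem~\ref{thm:oneway} applies conditionally on the slopes. Let $x$ be the equilibrium of $G_n$ at density $\rho_1$. By assumption, $X^{\rho_1}$ never flows against $O$. Hence $|x_e|\le|x_e-X_e^{\rho_1}|$ on every edge where $x$ flows against $O$. Decomposing $x$ into paths gives
\[
\rho_1N\,T_n^O\le\sum_eb_e|x_e|+\lambda\sum_e|x_e-X_e^{\rho_1}|\le\Phi(x)+\lambda\sum_e|x_e-X_e^{\rho_1}| .
\]
By Lemma~\ref{lem:limit} and the Cauchy--Schwarz inequality, the right-hand side has expectation $nNf(\rho_1)+o(n^k)$. By Theorem~\ref{thm:oneway} and (P2), the left-hand side has expectation at least $\rho_1nN(\mu+\delta-o(1))$. This contradicts the choice of $\rho_1$.
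\end{proof}

\section{Side-to-Side Traffic}\label{sec:side}

\subsection{Closures That Help}

In Example~\ref{ex:bridge}, the bridge is idle on a whole interval of demands. On the grid, different edges reverse at different densities, and they may do so quickly. We therefore close edges that are only nearly idle at a common density. Lemma~\ref{lem:density}(iii) ensures that there are enough of them. Two edges are \emph{neighbors} if they lie in a common unit square, and every edge counts as its own neighbor.

\begin{lemma}\label{lem:closure}
There are a closure set $B$ and densities $0<\rho_1<\rho_2$ with
\[
f_B(\rho_2)-f(\rho_2)<f_B(\rho_1)-f(\rho_1).
\]
\end{lemma}

\begin{proof}
Take $\rho_1<\rho_3$ from Corollary~\ref{cor:reversal}. For an integer $M\ge1$, let $\sigma_l=\rho_1+l(\rho_3-\rho_1)/M$ for $l=0,\dots,M$, and define
\[
V_e=M\sum_{l=1}^M\bigl(X_e^{\sigma_l}-X_e^{\sigma_{l-1}}\bigr)^2 .
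\]
Summing Lemma~\ref{lem:density}(iii) over $l$ gives $\E V_e\le(\rho_3-\rho_1)(p(\rho_3)-p(\rho_1))/\alpha$, a bound that does not depend on $M$. By Corollary~\ref{cor:reversal} and Markov's inequality, there is a constant $K$, \emph{independent of $M$}, such that a horizontal edge $e$ has the following two properties with positive probability:
\begin{enumerate}
\item $X_e^{\rho_1}X_e^{\rho_3}<0$ and $|X_e^{\rho_1}|\ge1/K$;
\item all neighbors $e'$ of $e$ satisfy $V_{e'}\le K^2$, $|X_{e'}^{\rho_1}|\le K$, and $b_{e'}\le K$.
\end{enumerate}
Suppose both hold. By the Cauchy--Schwarz inequality, $|X_{e'}^{\sigma_l}|\le K+\sqrt{V_{e'}}\le2K$ for all $l$ and all neighbors $e'$. At the first index $l$ with $X_e^{\sigma_l}X_e^{\rho_1}\le0$, we have $l\ge1$ and $|X_e^{\sigma_l}|\le\sqrt{V_e/M}\le\kappa$, where $\kappa=K/\sqrt M$. We fix $M$ so large that $\kappa\le1$ and
\begin{equation}\label{eq:kappa}
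3\kappa\bigl(\amax(2K+2)+K\bigr)<\frac{\alpha}{2K^2}.
\end{equation}
There are finitely many indices $l$. Hence there is a deterministic $\rho_2\in\{\sigma_1,\dots,\sigma_M\}$ such that, with positive probability,
\begin{equation}\label{eq:candidate}
|X_e^{\rho_1}|\ge1/K,\qquad|X_e^{\rho_2}|\le\kappa,\qquad
|X_{e'}^{\rho_2}|\le2K\text{ and }b_{e'}\le K\text{ for all neighbors $e'$ of $e$}.
\end{equation}

Let $B$ consist of the horizontal edges that satisfy \eqref{eq:candidate} and have the smallest label among their neighbors. By uniqueness, the fields $X^\rho$ commute with the reflections of the coordinates $2,\dots,k$. Thus $B$ is a closure set. The labels are independent of \eqref{eq:candidate}, so every horizontal edge belongs to $B$ with the same probability $\beta>0$.

At density $\rho_1$, strong convexity gives
\[
f_B(\rho_1)-f(\rho_1)\ge\frac\alpha2\|X_B^{\rho_1}-X^{\rho_1}\|^2\ge\frac{\alpha\beta}{2K^2}.
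\]
At density $\rho_2$, we use the feasible field $X^{\rho_2}-\Gamma X^{\rho_2}$. Each closed edge moves at most $\kappa$ units of flow to three of its neighbors, and every edge receives flow from at most two closed edges. The flow on a receiving edge $e'$ thus stays in $[-2K-2,2K+2]$, where $\varphi_{e'}$ has Lipschitz constant at most $\amax(2K+2)+K$. On the closed edges, $\varphi_e$ drops to zero. Therefore
\[
f_B(\rho_2)-f(\rho_2)\le3\beta\kappa\bigl(\amax(2K+2)+K\bigr),
\]
and the lemma follows from \eqref{eq:kappa}.
\end{proof}

It remains to pass from potentials to travel times.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and assume \textup{(A)} and \textup{(B)}. There are $\eps>0$ and $0<\rho_-<\rho_+$ such that w.h.p.\ $G_n$ has a subgraph $H_n$ with
\[
L_{G_n}(\rho N)\ge(1+\eps)\,L_{H_n}(\rho N)\qquad\text{for all }\rho\in[\rho_-,\rho_+].
\]
\end{theorem}

\begin{proof}
Take $B,\rho_1,\rho_2$ from Lemma~\ref{lem:closure} and let $H_n=G_n-B$. The convex functions $f$ and $f_B$ are absolutely continuous on $[\rho_1,\rho_2]$. Hence there is $\rho^*\in(\rho_1,\rho_2)$ at which both are differentiable and $f_B'(\rho^*)<f'(\rho^*)$. For sufficiently small $h>0$, we then have
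\[
\tau_B:=\frac{f_B(\rho^*+2h)-f_B(\rho^*+h)}{h}<\frac{f(\rho^*-h)-f(\rho^*-2h)}{h}=:\tau .
\]
Let $\rho_\pm=\rho^*\pm h$. By Proposition~\ref{pro:beckmann}, every $\rho\in[\rho_-,\rho_+]$ satisfies
\begin{align*}
L_{G_n}(\rho N)&\ge\frac{\Phi_{G_n}(\rho_-N)-\Phi_{G_n}((\rho_--h)N)}{hN},\\
L_{H_n}(\rho N)&\le\frac{\Phi_{H_n}((\rho_++h)N)-\Phi_{H_n}(\rho_+N)}{hN}.
\end{align*}
The right-hand sides do not depend on $\rho$. After division by $n$, they converge in probability to $\tau$ and $\tau_B$ by Lemma~\ref{lem:limit}. In particular $0\le\tau_B<\tau$, and any $\eps>0$ with $(1+\eps)\tau_B<\tau$ has the required property.
\end{proof}

\subsection{Light and Heavy Traffic}

A constant gain is possible only at demands of order $N$.

\begin{theorem}\label{thm:extreme}
For every $\eps>0$ there is $K$ such that w.h.p.\ $\BR(G_n,\rho N)\le1+\eps$ for all $\rho\notin[1/K,K]$.
\end{theorem}

\begin{proof}
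Every subgraph $H$ has $L_H(d)\ge T_n$. For $\rho\le\rho_0$, Proposition~\ref{pro:beckmann} gives
\[
L_{G_n}(\rho N)\le\frac{\Phi_{G_n}(2\rho_0N)-\Phi_{G_n}(\rho_0N)}{\rho_0N}.
\]
After division by $n$, this bound converges in probability to $(f(2\rho_0)-f(\rho_0))/\rho_0$. By Lemma~\ref{lem:density}(i), the limit tends to $\mu$ as $\rho_0\to0$. Together with (P2), this settles small densities.

Now let $i$ be the electrical unit flow in $G_n$ and let $R=\sum_ea_ei_e^2$ be the effective resistance. The $n$ layers of horizontal edges are disjoint cuts of size $N$, so $R\ge\alpha n/N$. Every flow $x$ of value $d$ has $C(x)\ge d^2R$, so $L_H(d)\ge dR$ for every subgraph $H$. On the other hand,
\[
d\,L_{G_n}(d)\le2\Phi_{G_n}(d)\le2\Phi(di)\le d^2R+2d\,\|b\|_2\sqrt{R/\alpha},
\]
where $\|b\|_2$ is the Euclidean norm of the offsets in $G_n$. Thus $\BR(G_n,\rho N)\le1+2\|b\|_2/(\alpha\rho\sqrt{nN})$. By the law of large numbers, w.h.p.\ $\|b\|_2^2=O(nN)$, which settles large densities.
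\end{proof}

\section{Corner-to-Corner Traffic}\label{sec:corner}

With point terminals, the two parts of the cost arise in different places. The congestion is concentrated near the terminals, whereas the offsets accumulate in the bulk of the grid. A single flow can therefore nearly minimize both. In this section, $T$ is the minimum length of an $s$--$t$ path in $G_n'$, and $R$ is the effective resistance between $s$ and $t$ for the resistances $a_e$.

\begin{lemma}\label{lem:both}
For every $\eps>0$, w.h.p.\ $G_n'$ has a unit $s$--$t$ flow $g$ with
\[
\sum_eb_e|g_e|\le(1+\eps)T\qquad\text{and}\qquad\sum_ea_eg_e^2\le(1+\eps)R .
\]
\end{lemma}

The flow $g$ agrees approximately with the electrical flow near the terminals and is spread over many nearly shortest paths elsewhere. We construct it in Appendix~\ref{app:corner}.

\begin{theorem}\label{thm:corner}
For every $\eps>0$, w.h.p.\ the following holds for all $d>0$. The equilibrium of $G_n'$ has total cost at most $1+\eps$ times that of any flow of value $d$. In particular, $\BR(G_n',d)\le1+\eps$.
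\end{theorem}

\begin{proof}
Every flow $y$ of value $d$ satisfies $\sum_eb_e|y_e|\ge dT$ and $\sum_ea_ey_e^2\ge d^2R$, so $C(y)\ge dT+d^2R$. Let $x$ be the equilibrium, and take $g$ from Lemma~\ref{lem:both} with $\eps/2$ in place of $\eps$. Then
\[
C(x)=2\Phi(x)-\sum_eb_e|x_e|\le2\Phi(dg)-dT\le(1+\eps/2)(2dT+d^2R)-dT\le(1+\eps)(dT+d^2R).
\]
The bound on the Braess ratio follows by taking for $y$ the equilibrium of a subgraph.
\end{proof}

\section{Discussion}

We have shown that Braess's paradox is typical for random grids that carry a positive density of traffic between opposite sides, and that it becomes negligible when the traffic runs between opposite corners. The positive result requires no large fluctuations of the costs. It holds, for example, when all slopes equal $1$ and the offsets are uniform on $[1,1.01]$.

Some assumption on the offsets is necessary. If they all vanish, the equilibrium minimizes the total cost and no closure helps. The same is true in $G_n$ if both slopes and offsets are constant. Our proof does not cover offsets with an atom at their minimum, or non-constant slopes with atoms. The latter restriction enters only through Lemma~\ref{lem:nonzero}.

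The constant $\eps$ in Theorem~\ref{thm:main} is not explicit, and the value hidden in the proof is very small. It would be interesting to estimate the true ratio for natural distributions and to compute good closures efficiently. A further question is whether the paradox occurs at every positive density, and not only on some interval.

\begin{thebibliography}{99}\small
\bibitem{ADH} A. Auffinger, M. Damron, J. Hanson. \emph{50 Years of First-Passage Percolation}. American Mathematical Society, 2017.
\bibitem{BMW} M. Beckmann, C. B. McGuire, C. B. Winsten. \emph{Studies in the Economics of Transportation}. Yale University Press, 1956.
\bibitem{vdBK} J. van den Berg, H. Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3, 1993.
\bibitem{Biskup} M. Biskup. Recent progress on the random conductance model. \emph{Probab. Surveys} 8, 2011.
\bibitem{Braess} D. Braess. \"Uber ein Paradoxon aus der Verkehrsplanung. \emph{Unternehmensforschung} 12, 1968.
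\bibitem{CY} F. Chung, S. J. Young. Braess's paradox in large sparse graphs. In \emph{Proc. WINE}, 2010.
\bibitem{CYZ} F. Chung, S. J. Young, W. Zhao. Braess's paradox in expanders. \emph{Random Structures Algorithms} 41, 2012.
\bibitem{CCMS} R. Colini-Baldeschi, R. Cominetti, P. Mertikopoulos, M. Scarsini. When is selfish routing bad? The price of anarchy in light and heavy traffic. \emph{Oper. Res.} 68, 2020.
\bibitem{CDS} R. Cominetti, V. Dose, M. Scarsini. The price of anarchy in routing games as a function of the demand. \emph{Math. Program.} 203, 2024.
\bibitem{CD} J. T. Cox, R. Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9, 1981.
\bibitem{FKLS} D. Fotakis, A. C. Kaporis, T. Lianeas, P. G. Spirakis. Resolving Braess's paradox in random networks. \emph{Algorithmica} 78, 2017.
\bibitem{Jacquet1} A. Jacquet. Geodesics in first-passage percolation cross any pattern. \emph{Electron. J. Probab.} 28, 2023.
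\bibitem{Jacquet2} A. Jacquet. Strict inequality between the time constants of first-passage percolation and directed first-passage percolation. arXiv:2412.20779.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{Kesten} H. Kesten. Aspects of first passage percolation. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV}. Springer, 1986.
\bibitem{LM} A. Lu, S. J. Miller. Braess' paradox in uniform affine grid networks. arXiv:2608.28938.
\bibitem{Milchtaich} I. Milchtaich. Network topology and the efficiency of equilibrium. \emph{Games Econom. Behav.} 57, 2006.
\bibitem{Roughgarden} T. Roughgarden. On the severity of Braess's paradox: Designing networks for selfish users is hard. \emph{J. Comput. System Sci.} 72, 2006.
\bibitem{RT} T. Roughgarden, \'E. Tardos. How bad is selfish routing? \emph{J. ACM} 49, 2002.
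\bibitem{Skinner} B. Skinner. The price of anarchy is maximized at the percolation threshold. arXiv:1404.2935.
\bibitem{SZ} R. Steinberg, W. I. Zangwill. The prevalence of Braess' paradox. \emph{Transportation Sci.} 17, 1983.
\bibitem{VR} G. Valiant, T. Roughgarden. Braess's paradox in large random graphs. \emph{Random Structures Algorithms} 37, 2010.
\bibitem{VC} J. Verbree, A. Cherukuri. Wardrop equilibrium and Braess's paradox for varying demand. arXiv:2310.04256.
\bibitem{YGJ} H. Youn, M. T. Gastner, H. Jeong. Price of anarchy in transportation networks: Efficiency and optimality control. \emph{Phys. Rev. Lett.} 101, 2008.
\end{thebibliography}

\appendix

\section{Deferred Proofs from Section~\ref{sec:structure}}\label{app:structure}

We first recall a standard decomposition. Given a square-integrable stationary function $\psi$ on the unit squares, we obtain a field by sending $\psi(Q)$ units around every square $Q$. Let $\calC$ be the closure of the set of these fields. Then the space of all fields is the orthogonal sum
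\begin{equation}\label{eq:weyl}
\calG\oplus\calC\oplus\R^k .
\end{equation}
To see this, let $\nabla_j$ be the difference operator in direction $u_j$ on stationary functions, and let $\nabla_j^*$ be its adjoint. All these operators commute. A field $F$ is orthogonal to $\calG$ if and only if $\sum_j\nabla_j^*F_j=0$, that is, if it conserves flow. It is orthogonal to $\calC$ if and only if $\nabla_lF_j=\nabla_jF_l$ for all $j,l$. Hence the three spaces are mutually orthogonal. If $F$ is orthogonal to both $\calG$ and $\calC$, then $\sum_l\nabla_l^*\nabla_lF_j=\nabla_j\sum_l\nabla_l^*F_l=0$. Taking the inner product with $F_j$ shows that $\nabla_lF_j=0$ for all $l$, so $F$ is constant by ergodicity. This proves \eqref{eq:weyl}, and it shows that $\calS_\rho=\rho u_1+\calC$.

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $X=X_B^\rho$, and let $\mathcal{Z}$ be the space of fields that vanish on $B$. The continuous convex functional $\calE$ attains its minimum over $X+(\calC\cap\mathcal{Z})$ at $X$. By the sum rule for subdifferentials, there is $Q\in\partial\calE(X)$ orthogonal to $\calC\cap\mathcal{Z}$. Since $\calE$ is an integral functional, $Q_e\in\partial\varphi_e(X_e)$ almost surely.

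Define the field $P$ by $\langle P,F\rangle=\langle Q,F-\Gamma F\rangle$ for all fields $F$. If $F\in\calC$, then $F-\Gamma F\in\calC\cap\mathcal{Z}$, so $\langle P,F\rangle=0$. Thus $P\in\calG\oplus\R^k$ by \eqref{eq:weyl}. If $F\in\mathcal{Z}$, then $\Gamma F=0$. Thus $P=Q$ outside $B$.

It remains to adjust the mean of $P$. The reflection of a coordinate $j\ge2$ preserves the distribution of the environment and acts isometrically on fields. It preserves $\calE$, $\calS_\rho$, $\mathcal{Z}$, and $\calG$, and it negates the $j$-th coordinate of the mean. By uniqueness, it fixes $X$. The fields $P\in\calG\oplus\R^k$ with $P_e\in\partial\varphi_e(X_e)$ outside $B$ therefore form a convex set that is invariant under these reflections. Averaging over the group they generate yields such a field whose mean is a multiple of $u_1$. \qed

\subsection{Proof of Lemma~\ref{lem:limit}}

Let $X=X_B^\rho$, and take $P$ and $p$ from Lemma~\ref{lem:dual}. Sums and Euclidean norms $\|\cdot\|_2$ range over the edges of $G_n$. We first construct a flow $y$ of value $\rho N$ in $G_n-B$, and a vertex function $\pi$ with $\pi_s=0$ and $\pi_t=pn$, such that
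\begin{equation}\label{eq:approx}
\E\|y-X\|_2^2=o(n^k)\qquad\text{and}\qquad\E\|\nabla\pi-P\|_2^2=o(n^k).
\end{equation}

Fix $\eps>0$, and choose a stationary function $\psi$ on the squares whose field is within distance $\eps$ of $X-\rho u_1\in\calC$. Send $\rho$ units along each of the $N$ rows, and add $\psi(Q)$ units around each square $Q$ of the grid that does not touch a side. The resulting flow $y'$ has value $\rho N$. It agrees with the stationary approximation of $X$ except on $O(n^{k-1})$ edges near the boundary, where both have bounded second moments. Hence $\limsup_n\E\|y'-X\|_2^2/(nN)\le\eps^2$.

Next, reroute the flow of each edge $e\in B$ around a unit square of the grid that contains $e$. The other edges of this square are not in $B$. Since $y'_e=y'_e-X_e$ on $B$, this changes $y'$ by $O(\|y'-X\|_2)$ in norm. We call the result $y$.

Similarly, choose a stationary vertex function $\zeta$ whose gradient is within distance $\eps$ of $P-pu_1$, and set $\pi_v=pv_1+\zeta_v$ for $v\ne s,t$. Only $O(n^{k-1})$ edges are incident to the terminals, so $\limsup_n\E\|\nabla\pi-P\|_2^2/(nN)\le\eps^2$. Letting $\eps\to0$ slowly with $n$ proves \eqref{eq:approx}.

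Now let $z=x-X$. On $B$ we have $x_e=X_e=0$. Lemma~\ref{lem:dual} and strong convexity give
\[
\Phi(x)\ge\sum_e\varphi_e(X_e)+\sum_eP_ez_e+\frac\alpha2\|z\|_2^2 .
\]
The flows $x$ and $y$ have the same value, so $\sum_e(\nabla\pi)_e(x_e-y_e)=0$. Therefore
\begin{align*}
\sum_eP_ez_e&=\sum_e(P-\nabla\pi)_ez_e+\sum_e(\nabla\pi)_e(y_e-X_e)\\
&\ge-\frac\alpha4\|z\|_2^2-\frac1\alpha\|P-\nabla\pi\|_2^2-\|\nabla\pi\|_2\|y-X\|_2 .
\end{align*}
On the other hand,
\[
\Phi(x)\le\Phi(y)\le\sum_e\varphi_e(X_e)+\bigl(\amax\|X\|_2+\|b\|_2\bigr)\|y-X\|_2+\frac{\amax}2\|y-X\|_2^2 .
\]
By \eqref{eq:approx} and the Cauchy--Schwarz inequality, there is thus a random variable $Z\ge0$ with $\E Z=o(n^k)$ and
\[
\frac\alpha4\|z\|_2^2-Z\le\Phi(x)-\sum_e\varphi_e(X_e)\le Z .
\]
By the mean ergodic theorem, $\sum_e\varphi_e(X_e)/(nN)\to\calE(X)=f_B(\rho)$ in $L^1$, and both assertions follow. Neither this proof nor that of Lemma~\ref{lem:dual} uses that the offsets are positive. \qed

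\subsection{Proof of Lemma~\ref{lem:nonzero}}

If the slopes are constant, then $J=u_1$ by Jensen's inequality. So assume that their distribution has no atoms. Let $\omega(h)$ be the largest probability that a slope lies in a closed interval of length $h$. Then $\omega(h)\to0$ as $h\to0$.

Let $e=(v-u_1,v)$ and $e'=(v,v')$ with $v'=v+u_1$ be consecutive horizontal edges of $G_n$ at distance at least $2$ from the boundary of the grid. Fix all slopes except $a_{e'}$. Let $i$ and $\tilde\imath$ be the electrical flows of value $N$ for $a_{e'}=\sigma$ and $a_{e'}=\tilde\sigma$. Let $W$ be the difference of their potentials, and let $z=i-\tilde\imath$. Then $z$ is a circulation, $\nabla W=az$ on all edges other than $e'$, and
\[
W_{v'}-W_v=(\sigma-\tilde\sigma)\,i_{e'}+\tilde\sigma z_{e'} .
\]
In $G_n-e'$ with conductances $1/a$, the function $W$ is harmonic at all vertices except $v$ and $v'$.

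Let $D=|W_{v'}-W_v|$. By the maximum principle, $|z|\le D/\alpha$ on all edges other than $e'$. Conservation at $v$ gives $|z_{e'}|\le2kD/\alpha$, and hence
\[
|\sigma-\tilde\sigma|\,|i_{e'}|\le(1+2k\amax/\alpha)\,D .
\]
Furthermore, $|W_{v-u_1}-W_v|$ equals $D$ times the probability that the random walk on $G_n-e'$ started at $v-u_1$ hits $v'$ before $v$. The steps $u_2,u_1,u_1,-u_2$ achieve this, so the probability is at least $(\alpha/(2k\amax))^4$. Altogether, there is a constant $c_0>0$ with
\[
|i_e-\tilde\imath_e|\ge c_0\,|\sigma-\tilde\sigma|\,|i_{e'}| .
\]
For $c,c'>0$, the set of values of $a_{e'}$ for which $|i_{e'}|\ge c$ and $|i_e|\le c'$ thus has diameter at most $2c'/(c_0c)$. Consequently,
\[
\PP\bigl(|J_{e'}|\ge2c,\ J_e=0\bigr)\le\omega\Bigl(\frac{2c'}{c_0c}\Bigr)+\PP\bigl(|i_{e'}-J_{e'}|>c\bigr)+\PP\bigl(|i_e-J_e|>c'\bigr).
\]
The left-hand side does not depend on the position of $e$. We average over all positions and let $n\to\infty$. The last two terms vanish by Lemma~\ref{lem:limit}. Letting $c'\to0$ and then $c\to0$ gives $\PP(J_{e'}\ne0,\ J_e=0)=0$.

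Hence the event $\{J_e=0\}$ is, up to a null set, invariant under translation by $u_1$. This translation is ergodic, so the event has probability $0$ or $1$. Since $\E J_e=1$, its probability is $0$. \qed

\section{Deferred Proofs from Section~\ref{sec:reversal}}\label{app:oneway}

\subsection{Proof of Theorem~\ref{thm:oneway}}

\paragraph{Constants.}
By (B), we can choose $\eta\in(0,1]$ with $\vartheta:=4k\sqrt{\PP(b_e<m+\eta)}<1$. An edge is \emph{slow} if $b_e\ge m+\eta$. A union bound over paths and subsets of their edges gives, for every vertex $z$,
\begin{equation}\label{eq:peierls}
\PP(\text{some path with $j$ edges starting at $z$ has fewer than $j/2$ slow edges})\le\vartheta^j .
\end{equation}
By the Borel--Cantelli lemma, almost surely only finitely many paths from $S_0$ have weight below any given bound. This remains true after changing finitely many weights, so all minima below are attained.

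Choose an integer $r\ge10$ with
\begin{equation}\label{eq:r}
m+\eta/2<(1-9/r)(m+\eta),
\end{equation}
and let $q=\lceil(8r+4)m/\eta\rceil+1$. Next, choose $K>6q$ sufficiently large in terms of $k,r,q$, and then an integer $\ell\ge4q$ sufficiently large in terms of all previous constants. The requirements on $K$ and $\ell$ appear in the proofs of Claims~\ref{cl:plant} and~\ref{cl:count}. Finally, set
\[
\kappa=\frac{\eta\ell}{2K}\qquad\text{and}\qquad\lambda=\frac{\eta}{2(2\ell+8r+4)} .
\]
None of these constants depends on $n$ or $O$.

\paragraph{Useful Balls.}
For $z\in\Z^k$ with $\ell<z_1<n-\ell$, let $D_z=\{y\in\Z^k:\|y-z\|_1\le\ell\}$. This ball is disjoint from both sides. The \emph{depth} of $y\in D_z$ is $\ell-\|y-z\|_1$. An edge is \emph{inner} if both of its ends lie in $D_z$.

Let $T_z^-$ be the minimum weight of a path from $S_0$ to $S_n$ when every inner edge is given weight $m$ in both directions. Define $T_z^+$ in the same way with weight $\kappa$. We call $z$ \emph{useful} if
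\[
T_z^+-T_z^-\ge\eta\ell/2=K\kappa .
\]
This event depends only on the offsets of the edges that are not inner.

\begin{claim}\label{cl:plant}
There is a constant $p_0>0$ with the following property. Condition on offsets of the non-inner edges for which $z$ is useful. Then, with probability at least $p_0$, every minimum-weight path violates $O$ at an inner edge.
\end{claim}

\begin{proof}
We construct a route through $D_z$, make it fast, and show that it is taken.

\emph{Step 1: A monotone route.}
Choose, by a fixed rule, a path attaining $T_z^-$. It uses an inner edge since $T_z^+>T_z^-$. Let $v$ and $v'$ be its first and last vertex in $D_z$. Both have depth $0$. Let $W$ be the total weight of its parts before $v$ and after $v'$. All edges have weight at least $m$, so
\begin{equation}\label{eq:W}
W+m\|v-v'\|_1\le T_z^- .
\end{equation}
Let $c$ be the coordinatewise median of $v,v',z$. Let $\Pi_0$ be the path from $v$ to $c$ and then to $v'$ that, in each of the two stages, adjusts one coordinate after the other. Every coordinate is monotone along $\Pi_0$, so $\Pi_0$ has $\|v-v'\|_1\le2\ell$ edges. The depth increases by one in each step before $c$ and decreases by one in each step after $c$. In particular, $\Pi_0$ lies in $D_z$, and so $T_z^+\le W+\kappa\|v-v'\|_1$. With \eqref{eq:W} and usefulness, this gives $\|v-v'\|_1\ge K$.

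The first half of $\Pi_0$ consists of at most $k$ straight pieces. Hence $\Pi_0$ contains a straight piece with at least $K/(4k)-1$ edges whose vertices all have depth at least $K/(4k)-1$. Let $u\in\{\pm u_1,\dots,\pm u_k\}$ be its direction.

\emph{Step 2: Detours.}
We describe a detour from this piece by its sequence of steps, where $u^{(j)}$ stands for $j$ steps in direction $u$. Let $y$ be a vertex of the piece.
\begin{itemize}
\item If $u\ne\pm u_1$, the detour is $u_1,\,u^{(r)},\,-u_1$. It crosses the horizontal edge $\{y,y+u_1\}$ in one direction if it starts at $y$, and in the other direction if it ends at $y$.
\item If $u=\pm u_1$, the detour is $u_2^{(r)},\,\pm u,\,u_2^{(r)},\,u^{(r^2)},\,(-u_2)^{(2r)}$. It crosses the horizontal edge $\{y+ru_2,\,y+u+ru_2\}$ in one direction if it starts at $y$ and uses $+u$. It crosses this edge in the other direction if it starts at $y+u$ and uses $-u$.
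\end{itemize}
In both cases the detour returns to the line of the piece, adds at most $4r+2$ edges, and crosses a prescribed horizontal edge in a direction of our choice.

We insert two detours. One crosses its edge along $O$, and the other crosses its edge against $O$. For large $K$, we can place them such that all their vertices have depth greater than $q$, and such that each is preceded and followed by at least $r^2$ unchanged steps of the piece. Let $\Pi$ be the resulting walk. It has at most $\|v-v'\|_1+8r+4$ edges. Its vertices of depth at most $q$ are among its first $q+1$ and its last $q+1$ vertices.

If a part of $\Pi$ has $j$ edges and ends $y,y'$, then
\begin{equation}\label{eq:straight}
\|y-y'\|_1\ge(1-9/r)\,j .
\end{equation}
Indeed, the triangle inequality gives $j-\|y-y'\|_1\le8r+4\le9r$, which suffices if $j\ge r^2$. If $j<r^2$, the part meets at most one detour. Either it contains no two opposite steps and $\|y-y'\|_1=j$, or $j\ge r$ and $\|y-y'\|_1=j-2$. In particular, \eqref{eq:straight} shows that $\Pi$ is a path.

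\emph{Step 3: The route is taken.}
The path $\Pi$ is determined by the offsets on which we conditioned. Consider the event that all edges of $\Pi$ have offset at most $m+\lambda$ and all other inner edges are slow. Its conditional probability is at least
\[
p_0=\min\{\PP(b_e\le m+\lambda),\,\PP(b_e\ge m+\eta)\}^{k|D_z|}>0 .
\]
On this event, every edge of $\Pi$ has weight at most $m+2\lambda\le m+\eta/2$ in either direction. Let $\gamma$ be any minimum-weight path. Comparing it with the walk through $\Pi$ and using \eqref{eq:W}, we see that its weight is at most
\begin{equation}\label{eq:weight}
W+(m+2\lambda)\bigl(\|v-v'\|_1+8r+4\bigr)\le T_z^-+(8r+4)m+\eta\le T_z^-+q\eta .
\end{equation}
The path $\gamma$ has three properties.
\begin{enumerate}
\item[(a)] It has at most $q$ inner edges outside $\Pi$. Each such edge has weight at least $m+\eta$, so more of them would contradict \eqref{eq:weight}.
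\item[(b)] It has more than $3q$ inner edges. If it has $j$ inner edges, then $T_z^+\le T_z^-+q\eta+j\kappa$ by \eqref{eq:weight}. Since $\ell\ge4q$, usefulness gives $j\kappa\ge\eta\ell/4$, that is, $j\ge K/2>3q$.
\item[(c)] No subpath of $\gamma$ joins two distinct vertices $y,y'$ of $\Pi$ using only inner edges outside $\Pi$. Such a subpath would have weight at least $(m+\eta)\|y-y'\|_1$. By \eqref{eq:r} and \eqref{eq:straight}, following $\Pi$ instead would be strictly cheaper.
\end{enumerate}
Consider a maximal subpath of $\gamma$ that consists of inner edges and contains an edge of $\Pi$. It starts and ends at depth $0$. By (a), its first and its last vertex on $\Pi$ have depth at most $q$. By (c), it follows $\Pi$ between these two vertices. So it either traverses both detours or uses, of the edges of $\Pi$, only some of the first $q$ or the last $q$.

If the second alternative held for all these subpaths, then by (a) the path $\gamma$ would have at most $3q$ inner edges, contradicting (b). Hence $\gamma$ traverses both detours, both forward or both backward. In either case it violates $O$ at an inner edge.
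\end{proof}

\begin{claim}\label{cl:count}
For all sufficiently large $n$ and every $O$, the expected number of useful vertices is at least $\lfloor n/(2\ell)\rfloor/4$.
\end{claim}

\begin{proof}
Partition $\Z^k$ into the cubes $\ell y+\{0,\dots,\ell-1\}^k$ with $y\in\Z^k$. A cube is \emph{good} if each of its vertices $z$ has the following two properties, and \emph{bad} otherwise:
\begin{itemize}
\item all edges within $\ell_1$-distance $\ell$ of $z$, that is, with both ends in the ball of radius $\ell$ around $z$, have offset at most $\kappa-1$;
\item every path with $\ell$ edges starting at $z$ has at least $\ell/2$ slow edges.
\end{itemize}
By \eqref{eq:peierls}, a cube is bad with probability
\[
p_{\mathrm{bad}}\le k(3\ell)^k\,\PP(b_e>\kappa-1)+\ell^k\vartheta^\ell .
\]
Since $\kappa$ is proportional to $\ell$ and $\E b_e^k<\infty$, this tends to $0$ as $\ell\to\infty$. We choose $\ell$ so large that $4k\,p_{\mathrm{bad}}^{1/(2\cdot3^k)}<1$.

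Cubes whose indices $y$ are congruent modulo $3$ are good independently of each other. Let $M=\lfloor n/(2\ell)\rfloor$. A given set of $M$ cubes therefore contains $M/2$ or more bad cubes with probability at most $2^Mp_{\mathrm{bad}}^{M/(2\cdot3^k)}$. At most $n^{O(1)}(2k)^M$ sequences of $M$ distinct, consecutively adjacent cubes start in $[-2n^2,2n^2]^k$. By a union bound, w.h.p.\ each of these sequences contains at least $M/2$ good cubes.

Moreover, w.h.p.\ a fixed row of the grid has length $O(n)$, whereas by \eqref{eq:peierls} every path with $n^2$ edges starting in $S_0$ has length at least $\eta n^2/2$. Then a minimum-weight path $\gamma$ has fewer than $n^2$ edges. None of these events depends on $O$.

Suppose they all occur. The path $\gamma$ has a subpath that stays in the slab $\ell<y_1<n-\ell$ and crosses it. After erasing loops from the sequence of cubes that this subpath visits, at least $M$ cubes remain when $n$ is large. Hence $\gamma$ has at least $M/2$ vertices that lie in the slab and in good cubes.

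Each such vertex $z$ is useful. The $\ell$ edges of $\gamma$ following $z$ are inner edges of $D_z$, and at least half of them are slow. This gives $T_z^-\le T_n^O-\eta\ell/2$. All inner edges have weight at most $\kappa-1+\lambda\le\kappa$, which gives $T_n^O\le T_z^+$.
\end{proof}

\paragraph{Conclusion.}
Let $U$ be the number of violations of a minimum-weight path, chosen by a fixed rule. Every edge is inner for at most $(2\ell+1)^k$ balls $D_z$. By Claims~\ref{cl:plant} and~\ref{cl:count},
\[
\E U\ge\frac{p_0}{(2\ell+1)^k}\sum_z\PP(z\text{ is useful})\ge\frac{p_0\lfloor n/(2\ell)\rfloor}{4(2\ell+1)^k}.
\]
The length of this path is $T_n^O-\lambda U$, so $T_n\le T_n^O-\lambda U$. Taking expectations proves the theorem. \qed

\section{Deferred Proofs from Section~\ref{sec:corner}}\label{app:corner}

\subsection{Proof of Lemma~\ref{lem:both}}

For a vertex $y$, let $\operatorname{dist}(y)$ be its $\ell_\infty$-distance to the nearer terminal. For an edge, let it be the value at its tail. There are $O((1+j)^{k-1})$ edges at distance $j$.

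\paragraph{A Spread-Out Flow on Short Paths.}
Fix a small $\eps'>0$, and take the paths $\gamma_y$ from (P1) for $u=\one$ and $\eps'$. Let $\ell=\lceil\eps'n\rceil$ and $I=\lfloor(n-3\ell)/w\rfloor$. For $Y\in\{\ell,\dots,2\ell\}^k$, consider the following walk. It goes from $s$ to $Y$ along a fixed monotone path within bounded distance of the line segment. It then follows $\gamma_{Y+lw\one}$ for $l=0,\dots,I-1$. Finally, it goes to $t$ along a fixed monotone path within bounded distance of the line segment. For large $n$ the walk stays in the grid. Let $h$ be the average over $Y$ of the unit flows along these walks.

An edge at distance $j$ lies on the first or last part of the walk for an $O((1+j)^{1-k})$ fraction of all $Y$, because $Y$ must lie within bounded distance of a cone with aperture $O(1/(1+j))$. An edge lies on $\gamma_y$ for at most $(2w'+1)^k$ vertices $y$, and each $y$ has the form $Y+lw\one$ for at most $\ell+1$ choices of $Y$. The middle parts thus contribute $O(n^{1-k})$ to each edge. Altogether,
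\begin{equation}\label{eq:spread}
|h_e|=O\bigl((1+\operatorname{dist}(e))^{1-k}\bigr),
\end{equation}
with a constant that depends on $\eps'$.

By \eqref{eq:spread}, both $\|h\|_2^2$ and $R$ are $O(\sum_{j=0}^n(1+j)^{1-k})$. The cuts between consecutive distances from $s$ give a matching lower bound on $R$. Hence $\|h\|_2^2=O(R)$, where $R=\Theta(\log n)$ for $k=2$ and $R=\Theta(1)$ for $k\ge3$.

For large $n$, we have $\E\sum_eb_e|h_e|\le(\nu(\one)+c_1\eps')n$ with $c_1$ independent of $\eps'$. Also $\sum_eb_e|h_e|\ge T\ge T(0,n\one)$. By Proposition~\ref{pro:shape} and Markov's inequality applied to $\sum_eb_e|h_e|-T$,
\begin{equation}\label{eq:short}
\limsup_{n\to\infty}\PP\Bigl(\sum_eb_e|h_e|>(1+\eps/2)T\Bigr)\le c_2\,\eps'/\eps ,
\end{equation}
where $c_2$ is independent of $\eps'$.

\paragraph{Switching to the Electrical Flow Near the Terminals.}
Let $i$ be the electrical unit flow. The circulation $z=i-h$ satisfies $\|z\|_2^2=O(R)$. Let $r_0=(n/\log n)^{2/k}$ and $M=\lfloor\log\log n\rfloor$. Among the radii $2^{-l}r_0$ with $l=1,\dots,M$, there is one, say $r$, for which the sum of $z_e^2$ over the edges at distance between $r-2$ and $2r+2$ is $O(R/M)$. Define
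\[
\chi(y)=\min\bigl\{1,\max\{0,\,2-\operatorname{dist}(y)/r\}\bigr\},
\]
and let $\chi_e$ be the value of $\chi$ at the tail of $e$.

Since $z$ is a circulation, the net outflow of $\chi z$ at a vertex $y$ is $\sum_{e\ni y}\pm(\chi_e-\chi(y))z_e$. The vector of these outflows has squared norm $O(R/(Mr^2))$. It is supported on two disjoint corner cubes of side length at most $2r+2$ and sums to zero on each. The Laplacian of such a cube has spectral gap $\Omega(r^{-2})$. Hence there is a vector $z'$ on the edges of the two cubes with the same net outflows as $\chi z$ and with $\|z'\|_2^2=O(R/M)$. Then
\[
g=h+\chi z-z'=\chi i+(1-\chi)h-z'
\]
is a unit $s$--$t$ flow.

By \eqref{eq:spread}, $\|(1-\chi)h\|_2^2=O(\sum_{r\le j\le n}j^{1-k})$. This is $O(\log\log n)$ for $k=2$ and $o(1)$ for $k\ge3$, so it is $o(R)$ in both cases. Since $\sum_ea_e(\chi_ei_e)^2\le R$ and $\|z'\|_2^2=o(R)$, the triangle inequality gives $\sum_ea_eg_e^2\le(1+o(1))R$.

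Finally, $g-h$ is supported on a deterministic set of $O(r_0^k)$ edges, and $\|g-h\|_2=O(\sqrt{\log n})$. By the Cauchy--Schwarz inequality,
\[
\E\sum_eb_e|g_e-h_e|=O\bigl(r_0^{k/2}\sqrt{\log n}\bigr)=o(n).
\]
W.h.p.\ $T\ge\nu(\one)n/2$, so w.h.p.\ $\sum_eb_e|g_e-h_e|\le\eps T/2$. By \eqref{eq:short}, the probability that no flow as in the lemma exists has limit superior at most $c_2\eps'/\eps$. Since $\eps'$ was arbitrary, this probability tends to zero. \qed

\end{document}
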